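\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Si}{\Sigma}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{Inversion theorems for Fermi surfaces of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We invert the map from the interacting to the bare dispersion relation of a many--fermion system, at zero temperature and to any finite order in the coupling, without assuming convexity, symmetry or low density. For every regular Fermi surface in dimension $d\ge2$, the inversion is possible up to an exponentially small error. After almost every small smooth change of the band, it is exact and unique for all small couplings and all chemical potentials in an interval. An example shows that the exceptional set can be nonempty. Under curvature hypotheses more general than those of Feldman, Salmhofer and Trubowitz, there are no exceptions and two derivatives suffice.
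\end{abstract}

\section{Introduction}

An interaction between electrons moves their Fermi surface, and perturbation theory at zero temperature is finite only when it is set up around the displaced surface. One therefore prescribes the interacting dispersion relation $e$ and adds a counterterm $K(e)$ that holds its Fermi surface in place. The resulting model has the bare dispersion relation $E=e+K(e)$. To treat a model with a given $E$, one must solve this equation for $e$.

Feldman, Salmhofer and Trubowitz studied this inversion problem in \cite{I,II,III,IV}, cited below as I--IV. In I, they construct $K$ for a large class of non--nested Fermi surfaces and prove that $e\mapsto e+K(e)$ is locally injective. In IV, they prove that a solution exists when $E$ is $C^3$ and even, and its Fermi surface is strictly convex and not too large. Their method keeps $e$ non--nested by controlling its curvature. This requires the $C^2$ bounds on $K$ of II and III, which for $d\ge3$ also cover large convex surfaces with nearly equal curvatures at antipodal points.

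Later work has mainly concerned convergence of the expansion for convex surfaces in $d=2$. Benfatto, Giuliani and Mastropietro \cite{BGM} construct the interacting Fermi surface of the Hubbard model at low density and positive temperature. The zero temperature Fermi liquid of \cite{FKT} is constructed with a counterterm, and its inversion is left open. See also \cite{FS,Sa}. We know of no earlier existence theorem for a nonconvex Fermi surface.

In this paper we remove the hypotheses on the shape of the surface. The main ingredients are bounds on $K$ that use only a Lipschitz bound on the Fermi surface, and an exclusion of parameters that keeps the iterates non--nested without any control of their curvature. As in IV, the series for $K$ is truncated at an arbitrary finite order $R$. We make no claim about $R\to\infty$.

\subsection{The models}
Let $d\ge2$, let $\Gamma\subset\R^d$ be a lattice with dual $\Gamma^\#$, and let $\cB=\R^d/\Gamma^\#$. We write $p=(p_0,\p)\in\R\times\cB$ and denote the $C^s$ norm by $|\cdot|_s$. The models are those of IV: fermions of spin $\frac12$ with propagator $(ip_0-E(\p))^{-1}$ and a density--density interaction $\la V$ with Fourier transform $\la\hat v(p)$. The Fermi surface of $E$ is $S_E=\{\p:E(\p)=0\}$.

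\subsection{The class of dispersion relations}
Let $S$ be a closed smooth Riemannian manifold of dimension $d-1$, not necessarily connected, with volume element $d\theta$ of total mass one. Fix a smooth embedding of $[-3,3]\times S$ in $\cB$. We call its image the \emph{tube} and use $(\rho,\theta)$ as coordinates there. Let $\cE(G_0)$ be the set of all $E\in C^2(\cB,\R)$ such that
\begin{enumerate}
\item[(i)] $|E|_2\le G_0$,
\item[(ii)] $\partial_\rho E\ge1/G_0$ on the tube, and $E(-1,\theta)<0<E(1,\theta)$,
\item[(iii)] $|E|\ge1/G_0$ outside $\{|\rho|<1\}$.
\end{enumerate}
This only says that the Fermi surface is regular. Indeed, let $I$ be any compact interval of regular values in the range of $E_0\in C^2$. The gradient flow of a smooth approximation to $E_0$ provides a tube for which $E_0-\mu\in\cE(G_0/2)$ for all $\mu\in I$ and some $G_0$.

Fix a smooth function $0\le\chi(\rho)\le1$ that equals one for $|\rho|\le2$ and is supported in $|\rho|<3$. For $k:S\to\R$, let $\tilde k=\chi(\rho)k(\theta)$, extended by zero to $\cB$. Let $|k|_\Lip$ be the sum of $|k|_0$ and the Lipschitz constant of $k$, and set
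\[
\cK=\{k:|k|_\Lip\le 1/(4G_0)\},\qquad
\cD=\{E-\tilde k: E\in\cE(G_0),\ k\in\cK\}.
\]
For $e\in\cD$, the Fermi surface is a Lipschitz graph $\rho=r_e(\theta)$. We denote its points by $\x_e(\theta)$.

\subsection{The class of interactions}
Fix $\alpha,A_0>0$. The class $\cV$ consists of the interactions with $|\hat v|_2\le1$,
\[
\hat v(-p_0,\p)=\overline{\hat v(p_0,\p)},\qquad \hat v(p_0,-\p)=\hat v(p_0,\p),\qquad
|\hat v(p)-v_\infty(\p)|\le A_0|p_0|^{-\alpha}
\]
for some $v_\infty\in C^2(\cB,\R)$. This is the class of IV, with the constants in the last condition fixed.

\subsection{The counterterm function}
The localization operator of I is $(\ell_eF)(\p)=\chi(\rho)F(0,\x_e(\theta))$. Put $u(p)=|ip_0-e(\p)|$. A \emph{cutoff at scale $\ep$} is a continuous function $0\le\psi(p)\le1$, even in $p_0$, that equals one for $|p_0|\ge\ep$ and vanishes for $u\le c_1\ep$, where $0<c_1\le\frac14$ is fixed. Let $\cC=\psi/(ip_0-e)$. The self--energy $\Si=\sum_{r\ge1}\la^r\Si_r$ and the full propagator $\cG=\sum_{r\ge0}\la^r\cG_r$ are the formal power series determined by
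\begin{equation}\label{skel}
\cG=\cC+\cC\,\Si^\ren\,\cG,\qquad \Si^\ren=\Si-\ell_e\Si,\qquad
\Si=\sum_G\la^{m(G)}\operatorname{Val}_G(\cG).
\end{equation}
The sum runs over the two--legged skeleton graphs, that is, the one--particle irreducible graphs without self--energy insertions. The number of four--legged vertices is $m(G)$. The value of $G$ is a numerical constant times the integral, over the loop momenta, of a factor $\cG$ for each line and a factor $\hat v$ for each vertex. For $m(G)=1$ it includes the usual factor $e^{ip_00^+}$. The counterterm is $K=-\ell_e\Si$. This is the definition of I, with the graphs grouped by their skeletons.

We show below that for every $e\in\cD$ the coefficients $\Si_r$ have limits as $\ep\to0$, and that the limits do not depend on the choice of cutoffs. The cutoffs of I--IV are among those allowed. We now fix $R$ and write, for the limits,
\[
\Si^{(R)}=\sum_{r=1}^R\la^r\Si_r,\qquad \ka(e)(\theta)=-\Si^{(R)}(0,\x_e(\theta)),\qquad K^{(R)}(e,\la V)=\widetilde{\ka(e)}.
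\]
The inversion equation is
\begin{equation}\label{inv}
e+K^{(R)}(e,\la V)=E .
\end{equation}
Any solution has the form $e=E-\tilde k$. By a \emph{solution near $E$} we mean one with $k\in\cK$. For $k\in\cK$, the supremum norm of the error in \eqref{inv} is
\[
\res(k)=|k-\ka(E-\tilde k)|_0 .
\]

\subsection{The inversion theorems}
We first specify the meaning of `almost every'. For $j\ge1$, let $Z_j$ be a maximal $2^{-j}$--separated subset of $S$. For $z\in Z_j$, choose a smooth function $0\le b_{jz}\le1$ that equals one within distance $2^{-j}$ of $z$, vanishes beyond distance $2\cdot2^{-j}$, and obeys $|b_{jz}|_s\le C_s2^{sj}$ for all $s$. Let $H$ be a finite group of isometries of $S$, possibly trivial. Set
\begin{equation}\label{w}
w=\sigma\sum_{j\ge1}2^{-j^2}\sum_{z\in Z_j}\omega_{jz}\sum_{g\in H}b_{jz}\circ g ,
\end{equation}
where the $\omega_{jz}$ are independent and uniformly distributed on $[-1,1]$. Then $w$ is smooth and $|\tilde w|_s\le C_s'\sigma$ for every $s$. The group $H$ lets the perturbation respect the point symmetries of a crystal. We fix any $\sigma>0$ so small that $\cE(G_0/2)+\tilde w\subset\cE(G_0)$ for all $\omega$.

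\begin{theorem}\label{main}
Let $d\ge2$, $R\ge1$ and $V\in\cV$. Let $I$ be a compact interval and $E_0-\mu\in\cE(G_0/2)$ for all $\mu\in I$. There are $c,C,t_0>0$ such that, for each $0<t\le t_0$, the following holds with probability at least $1-\exp(-t^{-c})$. For all $|\la|\le t$ and all $\mu\in I$, equation \eqref{inv} with
\[
E=E_0+\tilde w-\mu
\]
has exactly one solution $e$ near $E$. Both $e$ and its self--energy $\Si^{(R)}$ are $C^1$, and
\[
|e-E|_0\le C|\la|,\qquad |e-E|_1\le C|\la|/t .
\]
The map $(\mu,\la)\mapsto e$ is Lipschitz in $|\cdot|_0$.
\end{theorem}

Thus, for almost every $w$, there is for every $R$ a $\la_R>0$ such that the inversion problem is uniquely solvable for \emph{all} $|\la|\le\la_R$ and $\mu\in I$. The surface may have any number of components and any topology, and its curvature may change sign or vanish. If $E$ is not perturbed, only an exponentially small error remains.

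\begin{theorem}\label{every}
Let $d\ge2$ and $R\ge1$. There are $c,\la_R>0$ such that for every $E\in\cE(G_0)$, $V\in\cV$ and $0<|\la|\le\la_R$, there is a $k\in\cK$ with $\res(k)\le\exp(-|\la|^{-c})$ and
\[
|k'-k|_0\le2\res(k')+\exp(-|\la|^{-c})\qquad\text{for all }k'\in\cK .
\]
\end{theorem}

The exceptional set in Theorem \ref{main} cannot be removed, and the last term in Theorem \ref{every} is optimal up to the value of $c$.

\begin{theorem}\label{example}
Let $d\ge2$, $\Gamma=\mathbb Z^d$, $\hat v=1$ and $R=2$. There are a smooth $E_0$ with a regular Fermi surface and a tube with the following property. For every small $\la\ne0$ there is a $\mu=O(\la)$ for which \eqref{inv}, with $E=E_0-\mu$, has two solutions $e,e'$ near $E$ with $|e-e'|_0\ge\exp(-C\la^{-2})$.
\end{theorem}

With enough curvature there are no exceptions.

\begin{theorem}\label{curved}
Let $E_0\in\cE(G_0/2)$ satisfy one of the following.
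\begin{enumerate}
\item[(a)] $d\ge4$, and at each point of $S_{E_0}$ at least three principal curvatures are nonzero.
\item[(b)] $d=3$, and $S_{E_0}$ is the image in $\cB$ of a closed convex surface in $\R^3$ of positive curvature.
\item[(c)] $d=2$, $E_0$ is even, and $S_{E_0}$ is a convex curve of positive curvature around the origin, contained in $\{\p\in\mathcal F:2\p\in\mathcal F\}$ for an open fundamental cell $\mathcal F$. In this case, as in IV, only even $E$ are considered, and the tube is symmetric with radial fibres.
\end{enumerate}
Then $E_0$ has a neighbourhood $\mathcal U$ in $C^2$ with the following property. For each $R$ there are $\la_R,A_R>0$ such that, for all $E\in\mathcal U$, $V\in\cV$ and $|\la|\le\la_R$, equation \eqref{inv} has exactly one solution $e$ near $E$. It is $C^2$, and $|e-E|_2\le A_R|\la|$.
\end{theorem}

Theorem \ref{curved} applies to every $E$ covered by the inversion theorem of IV, and it needs no third derivatives. For $d\ge3$ it also needs no symmetry and no restriction on the density. For $d\ge4$ it does not need convexity. Case (c) uses estimates from I--IV, which we state where they are needed. All other proofs are independent of those estimates.

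\section{Preliminaries}

Constants $C,c>0$ may change from line to line. They may depend on the tube, $\chi$, $G_0$, $\alpha$, $A_0$, $c_1$ and $R$.

\subsection{Norms and scales}
For $e,e'\in\cD$, conditions (ii) and (iii) give $|r_e-r_{e'}|_0\le C|e-e'|_0$. They also show that the shell $A_e(\ep)=\{\p:|e(\p)|\le\ep\}$ has volume at most $C\ep$. We measure changes of the dispersion relation in the norm
\[
\|h\|=|h|_0+\sup_{|\rho|\le2}|\partial_\rho h| .
\]
If $h=\tilde k+\text{const}$, then $\|h\|=|h|_0$.

Fix a smooth even function $\psi_0$ on $\R$, nondecreasing in $|t|$, that vanishes for $|t|\le\frac12$ and equals one for $|t|\ge1$. Put $\psi_\nu(t)=\psi_0(2^\nu t)$, $\zeta_1=\psi_1$, and $\zeta_n=\psi_n-\psi_{n-1}$ for $n\ge2$. Large $n$ corresponds to low energy. We write $\ka^\nu$ for $\ka$ computed with the cutoff $\psi_\nu(p_0)$, which does not depend on $e$.

\subsection{The nesting function}
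Let $\cW_e(\ep)$ be the measure of
\[
\big\{(\theta_1,\theta_2,\theta_3)\in S^3:\ \big|e\big(\x_e(\theta_1)+\x_e(\theta_2)-\x_e(\theta_3)\big)\big|\le\ep\big\}.
\]
This is an averaged form of the volume improvement function of I. It is nondecreasing and at most one. Let $U_e(\ep)$ be the volume of the set of $(x_1,x_2,x_3)\in\cB^3$ for which $x_1,x_2,x_3$ and $x_1+x_2-x_3$ all lie in $A_e(\ep)$. This is the additive energy \cite{TV} of the shell. Finally, set $N=8+8R(R+1)$ and
\[
L_\nu(e)=\max\Big\{1,\ \max_{1\le n\le\nu}n\,\cW_e(2^{-n})^{1/N}\Big\},\qquad L_\infty(e)=\sup_\nu L_\nu(e).
\]

\begin{lemma}\label{nest}
Let $e,e'\in\cD$.
\begin{enumerate}
\item $\cW_{e'}(\ep)\le\cW_e(\ep+C_0|e-e'|_0)$ for a constant $C_0$.
\item $U_e(\ep)\le C\ep^3\cW_e(C\ep)$. For small $\ep$, also $U_e(C\ep)\ge c\,\ep^3\cW_e(\ep)$.
\item $L_\nu(e)\le\nu$ and $L_{2\nu}(e)\le2L_\nu(e)$. If $|e-e'|_0\le2^{-\nu}$, then $L_\nu(e')\le CL_\nu(e)$.
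\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $e$ is Lipschitz and $|\x_e-\x_{e'}|\le C|e-e'|_0$. For part 2 and small $\ep$, use $(e,\theta)$ as coordinates for each $x_i$. The Jacobian is bounded above and below, and $x_i$ is within $C\ep$ of $\x_e(\theta_i)$. For $\ep\ge c$, the upper bound is trivial, since $\cW_e(C\ep)=1$ if $C$ is large. The first two statements of part 3 follow from $\cW_e\le1$ and monotonicity. For the third, part 1 gives $\cW_{e'}(2^{-n})\le\cW_e(2^{n_0-n})$ for $n\le\nu$ and a fixed $n_0$. Use this for $n\ge2n_0$, and $\cW_{e'}\le1$ otherwise.
\end{proof}

\section{The iteration}

The following bounds are proven in Section \ref{scales}.

\begin{theorem}\label{bounds}
There are $Q,a\ge1$ such that, for all $e,e'\in\cD$, $V\in\cV$, $|\la|\le1$ and $\nu\ge1$, the following hold.
\begin{enumerate}
\item {\bf Removal of the cutoff.} The limit $\ka(e)$ exists and does not depend on the choice of cutoffs. Its coefficients, as a polynomial in $\la$, are bounded by $Q$, and
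\begin{equation}\label{b1}
|\ka(e)-\ka^\nu(e)|_0\le Q|\la|\,\nu^a2^{-\nu}.
\end{equation}
\item {\bf Regularity.}
\begin{equation}\label{b2}
|\ka^\nu(e)|_\Lip\le Q|\la|\,L_\nu(e)^a .
\end{equation}
If $L_\infty(e)<\infty$, then $\Si^{(R)}$ is $C^1$ and $|\Si^{(R)}|_1\le Q|\la|L_\infty(e)^a$.
\item {\bf Dependence on $e$.}
\begin{equation}\label{b3}
|\ka(e)-\ka(e')|_0\le Q|\la|\,L_\nu(e)^a\big(\|e-e'\|+2^{-\nu}\big).
\end{equation}
\end{enumerate}
\end{theorem}

In \eqref{b3} nothing is assumed about the nesting of $e'$. This is what gives uniqueness in all of $\cK$.

\subsection{Construction of the solution}
Let $E\in\cE(G_0)$ and $\Lambda\ge1$. Define
\[
k_1=0,\qquad e_n=E-\tilde k_n,\qquad k_{n+1}=\ka^{2n}(e_n).
\]
We continue as long as the iterates pass the tests
\begin{equation}\tag{$T_n$}
\cW_{e_n}(2^{-n})\le(\Lambda/n)^N .
\end{equation}
For $n\le\Lambda$ the test is passed automatically. Let $\delta=\min\{1,1/(8C_0)\}$.

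\begin{lemma}\label{iter}
There is an $\eta>0$, independent of $\Lambda$, such that the following holds for $|\la|\le\eta\Lambda^{-a}$. If $(T_j)$ holds for all $j<n$, then
\begin{equation}\label{ind}
k_n\in\cK,\qquad \res(k_n)\le\delta2^{-n},\qquad L_n(e_n)\le2\Lambda .
\end{equation}
If all the tests are passed, \eqref{inv} has exactly one solution $e$ near $E$. It is $C^1$, with $L_\infty(e)\le2\Lambda$, $|e-E|_0\le C|\la|$ and $|e-E|_1\le C|\la|\Lambda^a$.
\end{lemma}

\begin{proof}
For $n=1$, \eqref{ind} follows from $|\ka(E)|_0\le C|\la|$. Suppose that it holds up to $n$ and that $(T_n)$ is passed. Since $L_{2n}(e_n)\le4\Lambda$, \eqref{b2} gives
\[
|k_{n+1}|_\Lip\le Q|\la|(4\Lambda)^a\le C\eta ,
\]
so $k_{n+1}\in\cK$ for small $\eta$. By \eqref{b1}, $|k_{n+1}-\ka(e_n)|_0\le C\eta2^{-n}$. Hence $|k_{n+1}-k_n|_0\le2\delta2^{-n}$, and \eqref{b3} with $\nu=n$ gives
\[
\res(k_{n+1})\le C\eta2^{-n}+|\ka(e_n)-\ka(e_{n+1})|_0\le C\eta2^{-n}\le\delta2^{-n-1}.
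\]
For $j\le n$ we have $|e_{n+1}-e_j|_0\le4\delta2^{-j}$. By Lemma \ref{nest} and $(T_j)$,
\begin{equation}\label{inherit}
\cW_{e_{n+1}}(2^{-j-1})\le\cW_{e_j}(2^{-j})\le\big(2\Lambda/(j+1)\big)^N .
\end{equation}
This completes the induction.

If all the tests are passed, $k_n$ converges uniformly to some $k\in\cK$ with $|k|_\Lip\le C|\la|\Lambda^a$. The argument for \eqref{inherit} applies to $e=E-\tilde k$, so $L_\infty(e)\le2\Lambda$. Letting $\nu\to\infty$ in \eqref{b3}, we obtain
\begin{equation}\label{contr}
|\ka(e)-\ka(e')|_0\le\tfrac12\|e-e'\|\qquad\text{for all }e'\in\cD .
\end{equation}
Therefore $k=\ka(e)$, and there is no other solution near $E$. The Fermi surface of $e$ satisfies
\begin{equation}\label{implicit}
E(\p)+\Si^{(R)}(0,\p)=0 .
\end{equation}
By part 2 of Theorem \ref{bounds}, the left side is $C^1$ and, for small $\eta$, has a positive $\rho$--derivative. The implicit function theorem shows that $r_e$ is $C^1$, and so is $k=E\circ\x_e$.
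\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Take $\Lambda=\lfloor(\eta/|\la|)^{1/a}\rfloor$ and $k=k_\Lambda$. Then $\res(k)\le2^{-\Lambda}$. By \eqref{b3} with $\nu=\Lambda$,
\[
|k'-k|_0\le\res(k')+2^{-\Lambda}+\tfrac12\big(|k'-k|_0+2^{-\Lambda}\big).
\]
Both statements follow, with any $c<1/a$ and $\la_R$ small enough.
\end{proof}

\subsection{Exclusion of parameters}
Now let $E=E_0+\tilde w-\mu$ be as in Theorem \ref{main}. We show that the tests rarely fail. The strategy is familiar from KAM theory, and the first step is an analogue of Wegner's estimate \cite{We}. Constants may now also depend on $H$ and $I$.

\begin{lemma}\label{prob}
If $\eta$ is small enough, there is an $n_1$, independent of $\Lambda$, with the following property. For $n\ge n_1$, the probability that $(T_n)$ is the first test to fail, for at least one $\mu\in I$ and $|\la|\le\eta\Lambda^{-a}$, is at most $2^{-n}$.
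\end{lemma}

\begin{proof}
All events below are projections of Borel sets, hence universally measurable. Put $\ep=2^{-n}$ and $j=\lfloor\sqrt n/6\rfloor$, so that $2^{-j^2}\ge\ep^{1/36}$. Cover the range of $(\mu,\la)$ by $C\ep^{-2}$ squares of side $\ep$, and fix one of them. Call points $y_1,\dots,y_{16}$ of the tube \emph{separated} if
\[
\operatorname{dist}\big(\theta(y_i),g\theta(y_{i'})\big)>6\cdot2^{-j}\qquad\text{for all }i\ne i',\ g\in H .
\]

\emph{Step 1: fixed points.} Fix sixteen separated points. Consider the event that, for some $(\mu,\la)$ in the square, the tests before $(T_n)$ are passed and all $y_i$ lie in $A_{e_n}(C\ep)$. We claim that its probability is at most
\begin{equation}\label{wegner}
\big(C\sigma^{-1}\ep^{35/36}\big)^{16}.
\end{equation}
Choose $z_i\in Z_j$ within $2^{-j}$ of $\theta(y_i)$. The sixteen functions $\sum_gb_{jz_i}\circ g$ have disjoint supports and are bounded by $|H|$. The $i$th is at least one at $\theta(y_i)$. Fix all random variables other than the $\omega_{jz_i}$. Let $\omega,\omega'$ be two configurations in the event, with parameters $(\mu,\la)$, $(\mu',\la')$ and $n$th iterates $k,k'$. Put $\Delta=\sigma2^{-j^2}\max_i|\omega_{jz_i}-\omega'_{jz_i}|$. By \eqref{ind}, \eqref{b3} and the bound on the coefficients of $\ka$,
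\[
|k-k'|_0\le C\ep+C\eta\big(|H|\Delta+|k-k'|_0\big).
\]
For small $\eta$ this gives $|k-k'|_0\le C\ep+\Delta/2$. On the other hand, $|w-w'|\ge\Delta$ at some $\theta(y_i)$. At that $y_i$ we have $\chi=1$, and both $e_n$ and $e_n'$ are $O(\ep)$. Hence $\Delta\le C\ep+|k-k'|_0$, and so $\Delta\le C\ep$. The vector $(\omega_{jz_i})_i$ is thus confined to a cube of side $C\sigma^{-1}2^{j^2}\ep$. This proves \eqref{wegner}.

\emph{Step 2: a failed test produces many such points.} Suppose that $(T_n)$ is the first test to fail, and put $A=A_{e_n}(C\ep)$. A point of $\cB^{12}$ consists of four triples $(x_1,x_2,x_3)$. Adjoining $x_1+x_2-x_3$ to each triple gives sixteen points. By Lemma \ref{nest}, all sixteen lie in $A$ on a set of volume at least $c\,\ep^{12}n^{-4N}$.

Take two of the sixteen points, $y$ and $y'$. After exchanging them if necessary, one of the twelve free variables enters $y$ with coefficient $\pm1$ and does not enter $y'$. If the pair violates separation, $y$ lies within $C2^{-j}$ of $\x_{e_n}(g\theta(y'))$ for some $g\in H$. With the other eleven variables fixed, that variable is then confined to the intersection of $A$ with $|H|$ balls of radius $C2^{-j}$. The configurations that are not separated therefore have volume at most $C\ep^{12}2^{-j(d-1)}$. Since $d\ge2$, this is $o(\ep^{12}n^{-4N})$. For large $n$, the separated configurations in $A$ still have volume at least $c\,\ep^{12}n^{-4N}$.

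\emph{Step 3.} Integrate \eqref{wegner} over the separated configurations in $\cB^{12}$, apply Markov's inequality, and sum over the squares. The probability in the lemma is at most
\[
C\ep^{-2}\cdot\ep^{-12}n^{4N}\cdot\sigma^{-16}\ep^{16-4/9}=C\sigma^{-16}n^{4N}\ep^{14/9},
\]
which is less than $\ep$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Lambda=(\eta/t)^{1/a}$, with $t$ so small that $\Lambda\ge n_1$. Outside an event of probability $\sum_{n>\Lambda}2^{-n}\le2^{1-\Lambda}$, all tests are passed for all $\mu\in I$ and $|\la|\le t$. Now apply Lemma \ref{iter} and part 2 of Theorem \ref{bounds}. The Lipschitz dependence on $(\mu,\la)$ follows from \eqref{contr} and the bound on the coefficients of $\ka$.
\end{proof}

\section{Bounds with scales -- proof of Theorem \ref{bounds}}\label{scales}

That non--nesting improves the power counting of two--legged graphs is the central observation of I. We derive the improvement from H\"older's inequality, in a form that needs no curvature. We also use two other ideas from that series: integration by parts for the derivative with respect to $e$ (I, Section 3), and rerouting of the external momentum between derivatives (IV, Section 4).

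\subsection{Graphical tools}
Let $G$ be a two--legged skeleton graph with $m\ge2$ vertices. It has $2m-1$ lines. Joining its external legs gives a graph $\bar G$ with two incoming and two outgoing lines at each vertex. Every cut of $\bar G$ thus has equally many lines in both directions. A cut with only two lines would make $G$ one--particle reducible or exhibit a self--energy insertion. So every cut of $\bar G$ has at least four lines. Consequently, every cut of $G$ has at least three lines, and they do not all have the same direction.

By the theorem of Nash-Williams and Tutte \cite{NW,Tu}, a multigraph has two disjoint spanning trees if every partition of its vertices into $s$ classes is crossed by at least $2(s-1)$ lines. In $\bar G$, such a partition is crossed by at least $2s$ lines. Removing two lines and counting those that remain, we find that
\begin{equation}\label{trees}
\text{for every line $l$, $G-l$ is the disjoint union of two spanning trees.}
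\end{equation}

For functions $f_l\ge0$ on $\R\times\cB$, let $J$ be the integral of $\prod_lf_l(p_l)$ over the loop momenta, at any fixed external momentum. Put $\|f\|_U=\|f*f\|_{L^2}^{1/2}$. This is a constant times the $L^4$ norm of the Fourier transform $\hat f$. It is monotone on nonnegative functions, and $\|f\|_U\le\|f\|_{L^{4/3}}$.

\begin{lemma}\label{holder}
For any two distinct lines $l_1,l_2$,
\begin{align}
J&\le C\|f_{l_1}\|_{L^1}\prod_{l\ne l_1}\|f_l\|_{L^2},\label{h1}\\
J&\le C\|f_{l_1}\|_U\|f_{l_2}\|_U\prod_{l\ne l_1,l_2}\|f_l\|_{L^2}.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Write $G-l_1=T_1\cup T_2$ and $G-l_2=T_3\cup T_4$ as in \eqref{trees}. For fixed $p_{l_1}$, the momenta on $T_1$ are a complete set of loop variables, and so are those on $T_2$. The Schwarz inequality gives \eqref{h1}.

For \eqref{h2}, pass to position space. Then $J\le C\int\prod_l|\hat f_l(x_l)|$, where $x_l$ is the difference of the positions of the ends of $l$, and all vertices but one are integrated over $\R\times\Gamma$. Each of $l_1,l_2$ lies in exactly one of the four trees, and every other line lies in exactly two. With $s_l=4$ for $l=l_1,l_2$ and $s_l=2$ otherwise,
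\[
\prod_l|\hat f_l|=\prod_{i=1}^4\Big(\prod_{l\in T_i}|\hat f_l|^{s_l}\Big)^{1/4}.
\]
The $x_l$ on a spanning tree are independent integration variables. H\"older's inequality and Plancherel's theorem give \eqref{h2} for smooth $f_l$ of compact support. It extends to $L^1\cap L^2$ by \eqref{h1}, and then to general $f_l$ by monotone convergence.
\end{proof}

\subsection{Bounds at a fixed cutoff}\label{fixed}
We use the cutoff $\psi_\nu(p_0)$. The notation $X\lesssim Y$ means $X\le CL_\nu(e)^CY$.

Here we may assume that $e=E-\tilde k$ with $k\in C^1$. Indeed, any $k\in\cK$ is a uniform limit of $C^1$ functions of at most twice the norm, and the arguments below apply to these as well. At fixed $\nu$, the $\Si_r$ converge under this approximation, by induction on $r$ and dominated convergence. By Lemma \ref{nest}, $L_\nu$ changes at most by a bounded factor.

Let $f_n$ be $1/u$ times the indicator function of $\{p_0\in\operatorname{supp}\zeta_n\}$. For $n\le\nu+1$,
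\begin{equation}\label{fn}
\|f_n\|_{L^2}\le C,\qquad \|f_n\|_U\lesssim2^{-n/2}n^{-N/4},\qquad \|f_n\|_{L^1}\le Cn2^{-n}\ \text{ if }n\ge2 .
\end{equation}
The first and last bounds follow from $|A_e(\ep)|\le C\ep$. The second holds for $n=1$ because $f_1\in L^{4/3}$. For $n\ge2$, bound $f_n$ by a sum over $0\le i\le n$ of $C2^i$ times the indicator function of $[-2^{1-n},2^{1-n}]\times A_e(C2^{-i})$. Lemma \ref{nest} then gives
\[
\|f_n\|_U\le C\sum_{i=0}^n2^i\,2^{-3n/4}\,2^{-3i/4}\,\cW_e(C2^{-i})^{1/4}
\lesssim2^{-n/2}\sum_{i=0}^n2^{-(n-i)/4}(i+1)^{-N/4},
\]
which proves the second bound.

Let $h$ be a multiple of the difference of two such dispersion relations, with $\|h\|\le1$. Let $D$ denote the derivative with respect to $e$ in the direction $h$, and $\nabla$ the gradient in $p$. The Fermi surface moves with velocity $\xi(\theta)=Dr_e=-(h/\partial_\rho e)(\x_e(\theta))$. Choose a smooth $\chi_1(\rho)$ that equals one for $|\rho|\le1$ and is supported in $|\rho|<2$, and set
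\[
X=\chi_1(\rho)\,\xi(\theta)\,\partial_\rho,\qquad \DD=D+X .
\]
The vector field $X$ and its divergence are bounded, and this involves no derivative of $\xi$. The function $\DD e=h+Xe$ vanishes on $S_e$ and has a bounded $\rho$--derivative for $|\rho|\le1$. Hence $|\DD e|\le C|e|$.

Give each line $l$ of a skeleton graph a scale $n_l\le\nu+1$ by inserting the partition of unity $\zeta_n(p_0)$. Let $\Si_{r,n}$ be the sum of the terms of order $r$ whose largest scale is $n$. Put
\[
\gamma_r=2+(R-r)(2R+2),\qquad \langle t\rangle=1+\log_+(1/t),
\]
so that $\gamma_0=N/4$.

\begin{lemma}\label{induction}
For $1\le r\le R$,
\begin{align}
|\Si_{r,n}|+|\nabla\Si_{r,n}|+|D\Si_{r,n}|&\lesssim n^{-\gamma_r},\label{s1}\\
|\nabla^2\Si_{r,n}|+|\nabla D\Si_{r,n}|&\lesssim n^{2R}2^n.\label{s2}
\end{align}
Consequently $\Si_r$, $\nabla\Si_r$ and $D\Si_r$ are $\lesssim1$, and
\begin{equation}\label{s3}
|\nabla\Si_r(p)-\nabla\Si_r(p')|+|D\Si_r(p)-D\Si_r(p')|\lesssim\langle|p-p'|\rangle^{1-\gamma_r}.
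\end{equation}
\end{lemma}

\begin{proof}
To deduce \eqref{s3}, use \eqref{s2} when $2^n\le|p-p'|^{-1/2}$ and \eqref{s1} otherwise. We prove \eqref{s1} and \eqref{s2} by induction, assuming the lemma for all orders below $r$.

\emph{The propagators.} Let $1\le s<r$, and let $p^*=(0,\x_e(\theta))$ be the projection of $p$. For small $u$, we have $|p-p^*|\le Cu$, $\Si_s^\ren(p)=\Si_s(p)-\Si_s(p^*)$, and
\[
\DD\Si_s^\ren(p)=D\Si_s(p)-D\Si_s(p^*)+\xi(\theta)\big(\partial_\rho\Si_s(p)-\partial_\rho\Si_s(p^*)\big).
\]
Thus, for all $p$,
\[
|\Si_s^\ren|\lesssim\min\{u,1\},\qquad|\nabla\Si_s^\ren|+|D\Si_s^\ren|\lesssim1,\qquad|\DD\Si_s^\ren|\lesssim\langle u\rangle^{1-\gamma_s}.
\]
Also $|\cC|\le1/u$, $|\nabla\cC|+|D\cC|\le C/(|p_0|u)$ and $|\DD\cC|\le C|e|/u^2$. By \eqref{skel}, $\cG_s$ is a finite sum of products $\cC\Si^\ren_{s_1}\cC\cdots\Si^\ren_{s_i}\cC$. Hence, for $0\le s<r$, the function $g=\zeta_n\cG_s$ obeys
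\begin{equation}\label{g}
|g|\lesssim f_n,\qquad|\nabla g|+|Dg|\lesssim2^nf_n,\qquad|\DD g|\lesssim n^{1-\gamma_{r-1}}2^nf_n .
\end{equation}
Only such functions occur on the lines in order $r$.

\emph{Graphs with at least two vertices.} There are at most $n^{2R-1}$ scale assignments with maximum $n$. Fix one. If $n=1$, all required bounds follow from \eqref{h2}, with second derivatives distributed as described below. So let $n\ge2$, and let $l_1$ be a line of scale $n$.

Suppose that a single derivative, $\nabla$ or $D$, acts on a line $l_2\ne l_1$. By \eqref{h2}, \eqref{fn} and \eqref{g}, the resulting term is
\begin{equation}\label{gain}
\lesssim2^{n_{l_2}}\cdot2^{-n/2}n^{-N/4}\cdot2^{-n_{l_2}/2}\le n^{-\gamma_0}.
\end{equation}
The same bound holds if no line is differentiated. Route the external momentum through a spanning tree that avoids $l_1$. Then \eqref{gain} covers the value of the graph, its gradient, and all terms of its $D$--derivative except the one in which $D$ acts on $l_1$.

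In that term, write $Dg=\DD g-Xg$. By \eqref{h1}, \eqref{fn} and \eqref{g}, the contribution of $\DD g$ is $\lesssim n^{2-\gamma_{r-1}}$. In the contribution of $Xg$, integrate by parts in the loop momentum $\p_{l_1}$. This produces $\operatorname{div}X$, a derivative of a vertex function, or a derivative of another line, so \eqref{gain} applies. Summing over the scale assignments gives \eqref{s1}, because $\gamma_r=\gamma_{r-1}-2-2R$.

For \eqref{s2}, apply the first derivative. If it acts on a line, route the external momentum through a spanning tree that avoids this line, and only then apply $\nabla$. In this way no line is differentiated twice. The two derivatives cost at most $2^{2n}$, and \eqref{h1} supplies a factor $n2^{-n}$. This proves \eqref{s2}.

\emph{Graphs with one vertex.} Their values are multiples of $\int dp\,\hat v(q-p)g(p)$ or $\hat v(0)\int dp\,g(p)$, with $g=\zeta_n\cG_{r-1}$. We let the $q$--derivatives act on $\hat v$. For $n\ge2$, use the $L^1$ bound in \eqref{fn}, and treat $Dg=\DD g-Xg$ as above.

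For $n=1$, both $g$ and $Dg$ are $\lesssim(1+|p_0|)^{-2}$, provided that for $r=1$ we first subtract $\zeta_1(p_0)/(ip_0)$. The subtracted term contributes a function of $q_0$ alone that does not depend on $e$. It is bounded: the part with $v_\infty$ is a convergent Dirichlet integral, and the part with $\hat v-v_\infty$ converges absolutely, uniformly in $q_0$. Its first two derivatives are bounded because one derivative can be moved onto $\zeta_1/(ip_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{bounds}}

\emph{Part 1.} Put $\ep=2^{-\nu}$. Let primes denote quantities computed with any other cutoff at scale $\ep$. Since $L_\nu\le\nu$, in this paragraph we let $\lesssim$ allow a factor $C\nu^C$. We show by induction that $|\Si_r'-\Si_r|\lesssim\ep$. If this holds for $s<r$, then both $\Si_s^\ren$ and its primed version are $\lesssim\min\{u+\ep,1\}$. Both $\cC$ and $\cC'$ are at most $C/(u+\ep)$, and they agree for $|p_0|\ge\ep$. Hence, for $s<r$,
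\[
|\cG_s|+|\cG_s'|\lesssim\frac1{u+\ep},\qquad
|\cG_s'-\cG_s|\lesssim\frac{\min\{1,\ep/|p_0|\}}{u+\ep}.
\]
The first majorant has $L^2$ norm $\lesssim1$, and the second has $L^1$ norm $\lesssim\ep$. Replace the lines of each graph one at a time and apply \eqref{h1}. For graphs with one vertex, the $L^1$ bound applies directly. This completes the induction.

Taking $\psi_{\nu+1}(p_0)$ as the second cutoff and summing over $\nu$ gives uniform convergence of $\Si_r$, and \eqref{b1}. The general case shows that all cutoffs give the same limit. Together with Lemma \ref{induction} for $\nu=1$, the same sum bounds the coefficients.

\emph{Part 2.} Since $r_e$ is Lipschitz, \eqref{b2} follows from $|\Si_r|_1\lesssim1$. If $L_\infty(e)<\infty$, the gradients of $\Si_r$ are bounded and, by \eqref{s3}, equicontinuous, uniformly in $\nu$. The limit is therefore $C^1$ and obeys the same bound.

\emph{Part 3.} Since $|\ka|_0\le C|\la|$, we may assume that $\|e-e'\|<\min\{\frac12,1/G_0\}$. Then $e$ and $e'$ have the same sign outside $\{|\rho|<1\}$, and the segment $e_s$ joining them lies in $\cD$. Let $n$ be the largest integer with $n\le\nu$ and $\|e-e'\|\le2^{-n}$. By Lemma \ref{nest}, $L_{2n}(e_s)\le CL_\nu(e)$. The $D$--derivative of $\Si_r(0,\x_e(\theta))$ is $(\DD\Si_r)(0,\x_e(\theta))$. Integrating Lemma \ref{induction} along the segment therefore gives
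\[
|\ka^{2n}(e)-\ka^{2n}(e')|_0\le C|\la|L_\nu(e)^C\|e-e'\| .
\]
By \eqref{b1}, removing the cutoff at both ends costs at most $C|\la|2^{-n}$. Finally, $2^{-n}\le2\|e-e'\|+2^{-\nu}$. \qed

\section{Curved surfaces -- proof of Theorem \ref{curved}}

In this section $e$ lies in a small $C^2$ neighbourhood of $E_0$, and constants may depend on $E_0$. We use two mechanisms from II and III: the gain from two overlaps, and the use of tangential integration variables to absorb a derivative. The new point is that the orientation of the fermion lines lets us avoid all sums of three momenta with equal signs. This is why no relation between the curvatures at antipodal points is needed.

\subsection{Volume estimates}
We transport $d\theta$ to $S_e$ and put $\angle(x,z)=|\nabla e(x)\wedge\nabla e(z)|$.

\begin{lemma}\label{volume}
Assume (a) or (b). For $x,y\in S_e$, define $z\in\cB$ by a relation $\pm x\pm y\pm z=\q$ in which the three signs are not all equal. Uniformly in $\q$, and for $\sqrt\ep\le\phi\le1$,
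\begin{align}
\sup_y\big|\{x:|e(z)|\le\ep,\ \angle(x,z)\ge\phi\}\big|&\le C\ep\phi^{-2},\label{v1}\\
\big|\{(x,y):|e(z)|\le\ep\}\big|&\le C\ep,\label{v2}\\
\big|\{(x,y):|e(z)|\le\ep,\ \angle(x,z)\le\phi\}\big|&\le C\ep\phi^{1/4}.\label{v3}
\end{align}
\end{lemma}

The proof is in Appendix \ref{appvol}.

\subsection{Second derivatives of the self--energy}

\begin{lemma}\label{C2}
Assume (a) or (b). There is a $c>0$ such that $\Si_r(0,\cdot)$ is bounded in $C^{2,c}(\cB)$, uniformly in $e$, $V\in\cV$ and $r\le R$.
\end{lemma}

\begin{proof}
We now use the cutoff $\psi_\nu(u)$ and assign scales by $\zeta_n(u)$. We first show, by induction on $r$, that $\Si_r$, $\nabla\Si_r$ and $\nabla_\p\nabla\Si_r$ are bounded uniformly in $\nu$.

\emph{The propagators.} For $s<r$, the function $\Si_s^\ren$ vanishes on $\{0\}\times S_e$ and has a Lipschitz spatial gradient. Call a spatial vector \emph{tangential} at $\p$ if it is orthogonal to $\nabla e(\p)$. Then $\Si_s^\ren$ and its derivatives along unit tangential vectors are $O(u)$. The product rule gives the following bounds. A line of scale $n\ge2$ is $O(2^n)$ and is supported in $u\le2^{1-n}$. It can take two derivatives, at most one of them in $p_0$. Each costs a factor $C2^n$, but a unit tangential derivative costs only $C$. A line of scale one is $O((1+|p_0|)^{-1})$, and so are these derivatives of it.

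Graphs with one vertex are treated as in Section \ref{fixed}, with the derivatives on $\hat v$. Terms in which all scales are one are bounded by \eqref{h2}. So consider a graph with at least two vertices and a scale assignment with maximum $n\ge2$. It suffices to bound each derivative by $C2^{-cn}$.

\emph{Power counting.} Build a spanning tree $T$ by trying the lines in order of increasing $n_l$, and route the external momentum through $T$. A tree line $t$ defines a cut of $G$. The other lines of this cut are the loop lines whose momenta enter $p_t$, and their scales are at least $n_t$.

The frequency integrals over the loop lines of scale one are bounded. Indeed, by \eqref{trees}, the lines of scale one form a union of two forests. Extend each to a maximal forest in this subgraph. The two complements are disjoint complete sets of loop variables for the subgraph, so the Schwarz inequality applies.

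Each remaining tree line gives a factor $C2^{n_l}$, and each remaining loop line gives $C2^{-n_l}$ after integration. For $2\le i\le n$, let $s$ be the number of components of the spanning subgraph formed by the lines of scale less than $i$. There are $s-1$ tree lines of scale at least $i$. There are at least $2s-1$ such lines in all, by the bound on the cuts of $\bar G$ if $s\ge2$, and trivially if $s=1$. So for each such $i$ the loop lines outnumber the tree lines, and the product of all factors is at most $C2^{-n}$. Each term is therefore bounded by
\begin{equation}\label{pc}
C\,2^{-n}\cdot(\text{cost of the derivatives})\cdot P .
\end{equation}
Here $P$ is the probability that the spatial momenta of the tree lines lie in their shells, when the loop momenta are independent and uniform in theirs.

To estimate $P$, project the loop momenta that enter $\p_t$ onto $S_e$. This moves them by $O(2^{-n_t})$. Given any one of them, $x$, there is a second, $y$, such that these two lines and $t$ do not all cross the cut in the same direction. Lemma \ref{volume} then applies with $z=\p_t$ and $\ep=C2^{-n_t}$. In particular,
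\begin{equation}\label{P}
P\le C2^{-n_t}\qquad\text{for every }t\in T ,
\end{equation}
a bound that is trivial for small $n_t$. This settles all terms with at most one derivative. For two derivatives there are two cases.

\emph{Case 1: two tree lines $t,t'$ have scales at least $0.95n$.} The sets of loop momenta entering $p_t$ and $p_{t'}$ differ. Otherwise the symmetric difference of the two cuts would be a cut with only two lines. Say $x$ enters $\p_t$ but not $\p_{t'}$. Put $\ep=C2^{-0.95n}$ and $\phi=\ep^{2/5}$. Where $\angle(x,\p_t)\ge\phi$, integrate over $x$ using \eqref{v1}, and then apply \eqref{v2} to $t'$. Elsewhere use \eqref{v3}. Thus $P\le C\ep^{1.1}\le C2^{-1.045n}$, and \eqref{pc} is at most $C2^{-0.045n}$.

\emph{Case 2: at most one tree line has scale at least $0.95n$.} Let $t$ be a tree line of largest scale. By \eqref{P}, the bound \eqref{pc} is at most $C2^{-0.01n}$ unless both derivatives act on $t$ and $n_t>0.99n$. In that case it is at most $C$, and we need one more gain.

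The line $t$ then carries $\partial_iF$, where $\partial_i$ is a spatial derivative and $F$ is a first derivative of the propagator. Let $x$ be a spatial loop momentum that enters $\p_t$, and put $\phi=2^{-n/100}$. Split the integral by a smooth function of $\angle(x,\p_t)/\phi$ into parts with $\angle\le2\phi$ and $\angle\ge\phi$. In the first part, \eqref{v3} improves \eqref{P} by a factor $C\phi^{1/4}$.

In the second part, let $Y$ be the component of $\nabla e(\p_t)$ orthogonal to $\nabla e(x)$, divided by its squared length. Then
\[
Y\cdot\nabla e(x)=0,\qquad Y\cdot\nabla e(\p_t)=1,\qquad|Y|\le C\phi^{-1},\qquad|\nabla_xY|\le C\phi^{-2}.
\]
The $i$th unit vector differs from $\partial_ie(\p_t)Y$ by a vector that is tangential at $\p_t$. Therefore
\[
(\partial_iF)(p_t)=\pm\,\partial_ie(\p_t)\;Y\cdot\nabla_x\big[F(p_t)\big]+O(2^{2n_t}\phi^{-1}).
\]
Integrate by parts in $x$. On the loop line carrying $x$, the derivative is tangential and costs $C\phi^{-1}$. On another tree line it costs at most $C2^{0.95n}\phi^{-1}$. On a vertex function, on $Y$, on $\partial_ie$ or on the splitting function, it costs at most $C\phi^{-2}$. Hence one factor $2^{n_t}$ in \eqref{pc} is replaced by $C2^{0.97n}$, which gains $2^{-0.02n}$. This completes the induction.

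\emph{H\"older continuity.} Three spatial derivatives can be distributed as follows. For the first, route the external momentum along the open fermion line, so that no factor $\hat v$ depends on it. For the other two, route it through a spanning tree that avoids the line just differentiated. No factor is then differentiated more than twice, so the third derivatives of a term of largest scale $n$ are $O(2^{3n})$. Its second derivatives are $O(2^{-cn})$. Interpolating and summing over scales gives a uniform $C^{2,c}$ bound, with a smaller $c$. It passes to the limit $\nu\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{curved}}
In cases (a) and (b), Lemma \ref{C2} and \eqref{v2} give
\begin{equation}\label{apriori}
|\ka(e)|_2\le C|\la|,\qquad L_\infty(e)\le C .
\end{equation}
In case (c) we use the following results, which hold uniformly for even $e$ near $E_0$ in $C^2$. First, $\cW_e(\ep)\le C\ep|\log\ep|$ for small $\ep$ (II, Theorem 1.1). Second, there are $M>1$, $\gamma>0$ and a decomposition $K^{(R)}=\sum_{j<0}\ell_eY_j$ with
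\begin{equation}\label{cited}
|\ell_eY_j|_2\le C|\la|M^{\gamma j},\qquad|Y_j|_1\le C|\la|M^{\gamma j},\qquad|Y_j|_3\le C|\la|M^{-2.1j}.
\end{equation}
These are, respectively, Theorem 3.11 of III, Theorem 2.46(i) of I, and the bound on $|Y_j|_3$ in Section 4.3 of IV. All three are stated in Sections 3 and 4 of IV. So \eqref{apriori} holds in case (c) as well.

Let $E$ lie in a smaller neighbourhood $\mathcal U$ of $E_0$, and let $\la$ be small. Define $k_0=0$, $e_i=E-\tilde k_i$ and $k_{i+1}=\ka(e_i)$. By \eqref{apriori}, $|k_i|_2\le C|\la|$ for all $i$. By \eqref{b3} with $\nu\to\infty$, the iteration contracts in $|\cdot|_0$. Its limit $k$ gives a solution $e=E-\tilde k$. Lemma \ref{nest} gives $L_\infty(e)\le C$, so \eqref{contr} holds and the solution is unique. It remains to show that $k\in C^2$, for then $|k|_2\le C|\la|$ follows from the bound on the $k_i$.

In cases (a) and (b), Lemma \ref{C2} shows that the functions $\Si^{(R)}(0,\cdot)$ belonging to the $e_i$ have a subsequence that converges in $C^2$. The surface $S_e$ satisfies \eqref{implicit} with this limit in place of $\Si^{(R)}(0,\cdot)$. By the implicit function theorem, $r_e$ and $k=E\circ\x_e$ are $C^2$.

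In case (c), let $o_i(t)$ be the modulus of continuity of $k_i''$. Since $E(r_{e_i}(\theta),\theta)=k_i(\theta)$, the function $r_{e_i}''$ has modulus at most $C(o_i+o_E)$, where $o_E$ is a modulus of continuity that depends only on $E$. By \eqref{cited} and the chain rule,
\begin{align*}
o_{i+1}(t)&\le C|\la|\sum_{j<0}\Big(M^{\gamma j}\big(o_i(t)+o_E(t)\big)+\min\{M^{\gamma j},M^{-2.1j}t\}\Big)\\
&\le C|\la|\big(o_i(t)+o_E(t)+t^c\big).
\end{align*}
If $C|\la|\le\frac12$, it follows that $o_i(t)\le o_E(t)+t^c$ for all $i$. The $k_i''$ are thus equicontinuous, and $k\in C^2$. \qed

\section{Discussion}

The proof of Theorem \ref{main} uses the geometry only through the transversality condition (ii) and the assumption $d\ge2$. The latter enters in Step 2 of Lemma \ref{prob}, where nearly coincident points must be rare. The theorem gives a $C^1$ Fermi surface with a logarithmic non--nesting bound, which suffices for a $C^1$ self--energy. It says nothing about curvature. Van Hove points, for which see \cite{FS}, are excluded by (ii).

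The exceptional set may depend on $V$. The example of Theorem \ref{example} has flat sheets, and we do not know whether a non--nested $E$ can be exceptional. In particular, we have not proven exact inversion for a prescribed nonconvex band in $d=2$ or $3$, or for a prescribed convex band in $d=2$ outside case (c). For these, Theorem \ref{every} determines the interacting Fermi surface up to $\exp(-|\la|^{-c})$. This is far below the order $\la^{R+1}$ of the terms omitted from \eqref{inv}.

\appendix
\section{Proof of Lemma \ref{volume}}\label{appvol}

The function $\Phi(x,y)=e(z)$ is bounded in $C^2(S_e\times S_e)$. The lengths of $\nabla_x\Phi$ and $\nabla_y\Phi$ are comparable to $\angle(x,z)$ and $\angle(y,z)$. We use the following fact, in either variable or in both.

\begin{quote}
(F) If $|\nabla\Phi|\ge\beta$ at some point of a ball of radius $\varrho\le c\beta$, then $|\Phi|\le\ep$ on at most a fraction $C\ep/(\beta\varrho)$ of the ball.
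\end{quote}

\noindent It holds because one partial derivative of $\Phi$ has size at least $c\beta$ throughout the ball. Taking $\beta$ and $\varrho$ comparable to $\phi$ proves \eqref{v1}.

Let $Z(\beta)=\{(x,y):|\Phi|\le\beta,\ |\nabla\Phi|\le\beta\}$. We claim that
\begin{equation}\label{Z}
|Z(\beta)|\le C\beta^3 .
\end{equation}
We may assume that $\beta$ is small. On $Z(\beta)$, the point $z$ is within $C\beta$ of $S_e$, and the unit normals at $x,y,z$ agree up to sign and $O(\beta)$.

In case (a), the Gauss map of $S_e$ has rank at least three everywhere, uniformly for $e$ near $E_0$. For fixed $x$, the point $y$ is therefore confined to a set of measure $C\beta^3$.

In case (b), lift $S_e$ to a convex surface in $\R^3$, and let $\mathbf y(\mathbf n)$ be its point with outer normal $\mathbf n$. The map $\mathbf y$ is Lipschitz. By Blaschke's rolling theorem \cite{Bl}, a ball of fixed radius touches the surface from inside at every point and is contained in the body it bounds. This gives
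\begin{equation}\label{mono}
(\mathbf y(\mathbf n)-\mathbf y(\mathbf n'))\cdot(\mathbf n-\mathbf n')\ge c|\mathbf n-\mathbf n'|^2 .
\end{equation}
The map $\mathbf n\mapsto-\mathbf y(-\mathbf n)$ also satisfies \eqref{mono}. Since the signs are not all equal, we may name the three points $x_1,x_2,x_3$ so that $x_1+x_2-x_3=\pm\q$ modulo $\Gamma^\#$. Let $\mathbf n$ be the normal at $x_1$. According to the signs of the other two normals, $x_1+x_2-x_3$ is within $C\beta$ of
\[
\mathbf y(\mathbf n),\qquad \mathbf y(-\mathbf n),\qquad\text{or}\qquad 2\mathbf y(\mathbf n)-\mathbf y(-\mathbf n).
\]
By \eqref{mono}, each of these maps has a Lipschitz inverse. Only boundedly many vectors of $\Gamma^\#$ can occur. So $\mathbf n$, and with it both $x$ and $y$, is confined to boundedly many balls of radius $C\beta$. This gives $|Z(\beta)|\le C\beta^4$, and \eqref{Z} is proven.

For dyadic $\beta'\ge\sqrt\ep$, cover the set where $|\Phi|\le\ep$ and $\beta'\le|\nabla\Phi|\le2\beta'$ by balls of radius $c\beta'$ with bounded overlap. These balls lie in $Z(C\beta')$. By (F) and \eqref{Z}, the set has measure at most $C\ep\beta'$. Summing over $\beta'$ and adding $|Z(2\sqrt\ep)|$, we get
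\begin{equation}\label{sub}
\big|\{|\Phi|\le\ep,\ |\nabla\Phi|\le\beta\}\big|\le C\ep\beta\qquad\text{for }\beta\ge\sqrt\ep .
\end{equation}
With $\beta$ a large constant, this is \eqref{v2}.

For \eqref{v3}, apply \eqref{sub} with $\beta=C\phi^{1/4}$. On the rest of the set, $|\nabla_y\Phi|\ge\phi^{1/4}$. Fix $x$. The relevant points $z$ lie within $C\phi$ of $\{z'\in S_e:\angle(x,z')\le C\phi\}$. In both cases (a) and (b), the $\phi$--neighbourhood of this set in $S_e$ has measure at most $C\phi^2$. The points $z$ can thus be covered by $C\phi^{3-d}$ balls of radius $c\phi$. Since $y\mapsto z$ is an isometry of $\cB$, so can the points $y$. By (F), they have measure at most $C\phi^2\cdot\ep\phi^{-5/4}\le C\ep\phi^{1/4}$. \qed

\section{Proof of Theorem \ref{example}}

Let $E_0$ be a smooth function of the first component of $\p$ alone. We require that its only zeros be
\[
(x_1^0,x_2^0,x_3^0,x_4^0)=(-1,0,\tfrac13,1),
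\]
and that it be linear near them, with slopes $(s_1,s_2,s_3,s_4)=(-1,1,-1,1)$. The tube consists of four thin slabs on which $E_0$ is linear. We take $k$ equal to a constant $k_i$ on the $i$th sheet. The zeros of $e=E_0-\mu-\tilde k$ are then $x_i=x_i^0+s_i(\mu+k_i)$. Apart from those with $\{i,j\}=\{m,l\}$, the only relation $x_i^0+x_j^0=x_m^0+x_l^0$ modulo $2\pi$ is $2x_2^0=x_1^0+x_4^0$. Put
\[
b(k)=k_1+2k_2-k_4,\qquad\Delta=2x_2-x_1-x_4=2\mu+b(k),\qquad f(s)=s\log(1/|s|).
\]

The first order self--energy is proportional to the volume of the Fermi sea, so it is Lipschitz in $(k,\mu)$. The one--vertex terms of second order vanish, because $\Si_1^\ren$ does not depend on $p_0$ and is zero near the Fermi surface. Integrating over the frequencies in the remaining graphs gives the standard formula
\[
\Si_2(0,q)=-c_0\int dp\,dp'\;\frac{\mathbf 1(e,e'>0>e'')+\mathbf 1(e,e'<0<e'')}{e+e'-e''},
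\]
where $c_0=(2\pi)^{-2}$, $e=e(p)$, $e'=e(p')$ and $e''=e(p+p'-q)$. Take $q=x_l$, and use a smooth cutoff to separate the region in which $e,e',e''$ are all small. Outside this region the denominator is bounded away from zero, and the domain is a union of polygons whose sides move linearly with $(k,\mu)$. That part of the integral is Lipschitz.

Now let the three momenta be near $x_i,x_j,x_m$, and put $\tau=x_i+x_j-x_m-x_l$. This part equals $-c_0(I(\tau)-I(-\tau))$, where
\[
I(\tau)=\int_{t_1,t_2,t_3>0}\frac{\delta(\tau+s_it_1+s_jt_2+s_mt_3)}{t_1+t_2+t_3}\,dt ,
\]
with a fixed smooth cutoff on $t$. Trivial relations have $\tau=0$ identically, and triples without a relation do not contribute if the cutoff is narrow. If the three slopes are equal, $I$ is Lipschitz. Otherwise let $\varsigma$ be the slope that occurs twice. Integrating over the two corresponding variables at fixed sum $t$, we find, up to Lipschitz functions and with $s=-\varsigma\tau$,
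\[
I(\tau)=\int_{\max\{s,0\}}^{1}\frac{t\,dt}{2t-s}=\tfrac14f(s).
\]
The singular contribution to $\Si_2$ is thus $\frac12c_0\varsigma f(\tau)$.

For $l=2$ there are two nontrivial triples $(i,j,m)$, namely $(1,4,2)$ and $(4,1,2)$. Both have $\tau=-\Delta$ and $\varsigma=1$. For $l=4$ there is the triple $(2,2,1)$, with $\tau=\Delta$ and $\varsigma=1$. For $l=1$, the triple $(2,2,4)$ has equal slopes, and for $l=3$ there is none. Therefore
\[
\ka=\la F(k,\mu,\la)+c_0\la^2f(\Delta)\,\mathbf a,\qquad\mathbf a=(0,1,0,-\tfrac12),
\]
where $F$ is bounded and Lipschitz in $(k,\mu)$ near zero, uniformly for $|\la|\le1$.

For $0\le s\le|\la|$, the contraction principle gives a solution $k(s)=O(\la)$, continuous in $s$, of
\[
k=\la F\big(k,\tfrac12(s-b(k)),\la\big)+c_0\la^2f(s)\,\mathbf a .
\]
It solves \eqref{inv} for $\mu=\mu(s)=\frac12(s-b(k(s)))$, with $\Delta=s$. Subtracting the equation for $s=0$ and using $b(\mathbf a)=\frac52$, we obtain
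\[
2\big(\mu(s)-\mu(0)\big)=s\big(1+O(\la)\big)-\tfrac52c_0\la^2f(s)\big(1+O(\la)\big).
\]
For small $\la$, this is positive at $s=|\la|$. It is negative at $s=\exp(-C\la^{-2})$ if $C$ is large. Hence $\mu(s)=\mu(0)$ for some $s$ between these values. Then $k(s)$ and $k(0)$ solve the same equation, and $b(k(s)-k(0))=s\ge\exp(-C\la^{-2})$. \qed

\end{document}
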